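\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[medium]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lm]{Remark}

\title{A spiraling conformal geodesic of a polynomial metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kami\'nski's theorem that a conformal geodesic of a smooth Riemannian metric on $\R^3$ can spiral. The metric has polynomial coefficients, the curve is written explicitly in proper time, and the conformal geodesic equation reduces to differentiating a cube root. The same formulas work in every dimension $n\geq 3$.
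\end{abstract}

\section{Introduction}

A conformal manifold carries a distinguished family of curves, the conformal geodesics, which in Euclidean space are the lines and circles \cite{BE}. In general relativity they are used to build coordinates adapted to the conformal structure \cite{FS}, so one would like to know how they can degenerate.

Friedrich and Tod asked whether such a curve can spiral, that is, have infinite length and still converge to a point. Tod excluded this for Riemannian Einstein metrics \cite{Tod}, and further evidence against spirals came from \cite{DT}. A general no-spiraling theorem was stated in \cite{CDT}, but its proof contains an error \cite{CDTerr}. The question was settled by Kami\'nski \cite{Kam}, who proved that \emph{there is a smooth Riemannian metric on $\R^3$ with a spiraling conformal geodesic}. His metric is not real analytic. He reports, without details, an observation of Tod and Dunajski that analytic examples in arbitrary dimension can be obtained in a similar way. To our knowledge these have not been published.

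In this note we prove Kami\'nski's theorem with the metric and the curve given in cylindrical coordinates $(x,y,z)=(r\cos\phi,r\sin\phi,z)$ by
\begin{gather}
g=\bigl(\rd r+r^3(r^2+z^2)\,\rd\phi\bigr)^2+r^2\rd\phi^2+\rd z^2,\label{eq:metric}\\
r=(1+3s)^{-1/3},\qquad \phi=\tfrac14(1+3s)^{4/3},\qquad z=0,\qquad s\geq0.\label{eq:curve}
\end{gather}

We take from \cite{Kam} the idea of placing the curve in a totally geodesic plane and adjusting the Schouten tensor there by a multiple of $z^2\,\rd r\,\rd\phi$ in the metric. In \cite{Kam} this plane is flat. The spiral $\phi=e^{1/r}$ is inserted into an equation for unparametrized conformal geodesics, and the required multiple is defined as the quotient of two resulting expressions. Asymptotic estimates then show that this quotient is smooth at the origin and that the curve has infinite length.

What is new here is that we give up flatness of the plane. The Euclidean circles around the origin have curvature $1/r$, and this can be read off from the form $r\,\rd\phi$ and the normal $-\partial_r$. We keep both of these, but shear the other member $\rd r$ of the orthonormal coframe to $\rd r+r^5\rd\phi$. The circles open up into spirals, while their angular velocity and geodesic curvature both remain exactly $1/r$. As a result there is no reparametrization to perform, no coefficient to solve for and nothing to estimate.

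\section{The example}

We denote by $\nabla$ the Levi-Civita connection of $g$ and by $L=\frac1{n-2}\bigl(\Ric-\frac{\mathrm{Scal}}{2(n-1)}\,g\bigr)$ its Schouten tensor, where $n=3$ until Remark \ref{rem:dim}. The operator $\hat L$ is defined by $g(\hat Lv,w)=L(v,w)$. A dot stands for $\rd/\rd s$, and $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for one-forms $\alpha,\beta$. Our definitions are those of \cite{Kam}. Let $\gamma(s)$ be a curve parametrized by proper time (arc length), with velocity $u$ and acceleration $a=\nabla_uu$.
\begin{enumerate}
\item The curve is a \emph{spiral} to a point $p$ if it is defined for all $s\geq0$ and $\gamma(s)\to p$ as $s\to\infty$.
\item The curve is a \emph{conformal geodesic} if
\begin{equation}\label{eq:cg}
\nabla_ua=-\bigl(g(a,a)+L(u,u)\bigr)u+\hat Lu.
\end{equation}
\end{enumerate}

\subsection{Conformal geodesics}

For a curve lying in a plane of symmetry, \eqref{eq:cg} is a single scalar equation.\footnote{The form $\dot\kappa=L(u,e)$ which it takes below is the usual equation for conformal circles on a surface with a M\"obius structure; see \cite{Bel,East} for that setting. We do not use this theory.}

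\begin{lm}\label{lm:plane}
Let $g=h_z+\rd z^2$, where $h_z=h+z^2q+O(z^4)$ is a smooth family of Riemannian metrics on $\R^2$, even in $z$. Let $\gamma$ be a unit speed curve in the surface $\Sigma=\{z=0\}$, with unit normal $e\in T\Sigma$ and geodesic curvature $\kappa$ with respect to $h$ and $e$. Then $\gamma$ is a conformal geodesic of $g$ if and only if
\begin{equation}\label{eq:scalar}
\dot\kappa=-q(u,e).
\end{equation}
\end{lm}

\begin{proof}
The reflection $z\mapsto-z$ is an isometry, so $\Sigma$ is totally geodesic and $L(u,\partial_z)=0$. Hence $a=\kappa e$ and $\nabla_ue=-\kappa u$, and \eqref{eq:cg} reads
\[
\dot\kappa\,e-\kappa^2u=L(u,e)\,e-\kappa^2u.
\]
It remains to find $L(u,e)$, which equals $\Ric(u,e)$ because $u\perp e$. Take the trace defining $\Ric(u,e)$ in the orthonormal basis $u,e,\partial_z$. The first two terms vanish by the skew symmetries of the Riemann tensor, leaving $R^z{}_{izj}u^ie^j$, where $i,j$ refer to coordinates on $\R^2$. We have $\Gamma^z_{zz}=\Gamma^z_{zi}=0$ and
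\[
\Gamma^z_{ij}=-\tfrac12\partial_z(h_z)_{ij}=-z\,q_{ij}+O(z^3).
\]
All these symbols vanish on $\Sigma$, so the quadratic terms of $R^z{}_{izj}$ drop out there, and $R^z{}_{izj}=\partial_z\Gamma^z_{ij}=-q_{ij}$.
\end{proof}

\subsection{Spirals}

On the punctured plane put
\[
\alpha=\rd r+r^5\rd\phi,\qquad \beta=r\,\rd\phi,\qquad h=\alpha^2+\beta^2.
\]

\begin{lm}\label{lm:curve}
With respect to $h$, the curve \eqref{eq:curve} has unit speed, unit normal $e=-\partial_r$ and geodesic curvature $\kappa=1/r$.
\end{lm}

\begin{proof}
Since $\dot r=-r^4$ and $\dot\phi=1/r$, it is an integral curve of the field $u=r^{-1}\partial_\phi-r^4\partial_r$. We have
\begin{equation}\label{eq:frame}
\alpha(u)=0,\quad\beta(u)=1,\qquad\alpha(e)=-1,\quad\beta(e)=0,
\end{equation}
so $u,e$ are orthonormal and $\beta=h(u,\cdot)$. If $D$ is the Levi-Civita connection of $h$, then $h(D_eu,u)=0$, and therefore
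\[
\kappa=h(D_uu,e)-h(D_eu,u)=\rd\beta(u,e)=(\rd r\wedge\rd\phi)(u,e)=\frac1r.\qedhere
\]
\end{proof}

\subsection{A spiraling conformal geodesic}

\begin{prop}\label{prop:main}
Formula \eqref{eq:metric} defines a Riemannian metric on all of $\R^3$ whose Cartesian coefficients are polynomials. The curve \eqref{eq:curve} is a conformal geodesic of this metric and a spiral to the origin.
\end{prop}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:cartesian}
g=\rd x^2+\rd y^2+\rd z^2+2(r^2+z^2)(r\,\rd r)(r^2\rd\phi)+r^2(r^2+z^2)^2(r^2\rd\phi)^2.
\end{equation}
This is polynomial, because $r^2=x^2+y^2$, $r\,\rd r=x\,\rd x+y\,\rd y$ and $r^2\rd\phi=x\,\rd y-y\,\rd x$. It is also positive definite: on the axis $r=0$ it is Euclidean, and elsewhere \eqref{eq:metric} is the sum of the squares of three independent one-forms.

The metric has the form required in Lemma \ref{lm:plane}, with
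\[
h_z=(\alpha+r^2z^2\beta)^2+\beta^2,\qquad q=2r^2\alpha\beta.
\]
By Lemma \ref{lm:curve} and \eqref{eq:frame}, the parameter $s$ is proper time and
\[
\dot\kappa=\frac{\rd}{\rd s}(1+3s)^{1/3}=r^2=-q(u,e).
\]
So the curve is a conformal geodesic. It is defined for all $s\geq0$, and $r\to0$ as $s\to\infty$.
\end{proof}

This completes the proof of the theorem. We record two variations.

\begin{rem}[Other dimensions and signatures]\label{rem:dim}
Let $n\geq3$ and $z\in\R^{n-2}$. Read $z^2$ and $\rd z^2$ in \eqref{eq:metric} as $\eta_{AB}z^Az^B$ and $\eta_{AB}\rd z^A\rd z^B$, where $\eta$ is a constant nondegenerate symmetric matrix. The map $z\mapsto-z$ is still an isometry, and only the computation of $L(u,e)$ in Lemma \ref{lm:plane} changes. Now $\Gamma^A_{BC}=\Gamma^A_{Bi}=0$ and $\Gamma^A_{ij}=-z^Aq_{ij}+O(|z|^3)$, so on $\Sigma$
\[
(n-2)L(u,e)=\Ric(u,e)=\partial_A\Gamma^A_{ij}\,u^ie^j=-(n-2)\,q(u,e).
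\]
Thus \eqref{eq:scalar} is unchanged. For positive definite $\eta$ this proves Proposition \ref{prop:main} on $\R^n$. Since \eqref{eq:cg} is also the equation for unit spacelike conformal geodesics, the other choices of $\eta$ give a spacelike spiral in every signature with at least two positive directions, including the Lorentzian one.
\end{rem}

\begin{rem}[Kami\'nski's curve]
The factor $r^3$ in \eqref{eq:metric} was chosen to make the metric polynomial. If it is replaced by a smooth function $F(r)$, then for $r>0$ the same computation applies with
\[
\alpha=\rd r+r^2F\,\rd\phi,\qquad u=r^{-1}\partial_\phi-rF\partial_r,\qquad q=2r^{-1}F\alpha\beta,
\]
and both sides of \eqref{eq:scalar} equal $F/r$ along the integral curves of $u$. For $F=e^{-1/r}$ one of these curves is $\phi=e^{1/r}$, the curve used in \cite{Kam}. The resulting metric differs from the one given there, but it too is smooth and Euclidean to infinite order along the axis.
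\end{rem}

\section{Summary and outlook}

Once the plane containing the curve is allowed to be curved, a spiraling conformal geodesic can be written down and checked exactly. By \eqref{eq:cartesian}, it is enough to perturb the Euclidean metric by a rotationally invariant polynomial tensor vanishing to fourth order at the limit point. In particular, real analyticity does not prevent spiraling in any dimension $n\geq3$, which confirms the observation reported in \cite{Kam}. Our argument relies on symmetry, and it does not address the question raised in \cite{Kam} of whether spirals occur for generic metrics.

\end{document}
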